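\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=2cm]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Concentration of the empirical measure in Wasserstein distance:\\ matching upper and lower bounds for every distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_n$ be the empirical measure of $n$ independent variables with law $\mu$ on a Polish space. Assuming only a moment of order $p$, we determine the upper quantiles of $W_p^p(L_n,\mu)$ up to constants that depend only on $p$. They are given by the expectation plus a truncated Sanov term, and the constant in front of this term can be taken arbitrarily close to one. We deduce Fuk--Nagaev and Bernstein inequalities and exact large deviations with no assumption of dimension. For supports with finite covering dimension, we obtain the optimal form of the inequalities of \cite{DFM} for all moment exponents, and the almost sure rate conjectured there.
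\end{abstract}

\section{Introduction}

Let $(E,d)$ be a complete separable metric space, $x_0\in E$ and $p\geq1$. Let $X,X_1,X_2,\ldots$ be independent random variables with law $\mu\in\mathcal P_p(E)$, the set of probability measures with a finite moment of order $p$. We study the upper tail of
\[
Z_n=W_p^p(L_n,\mu),\qquad\text{where}\quad L_n=\frac1n\sum_{i=1}^n\delta_{X_i},\qquad W_p^p(\nu,\mu)=\inf_\pi\int d^p(x,y)\,\pi(dx,dy),
\]
and $\pi$ runs over the couplings of $\nu$ and $\mu$. We write $m_n=\E(Z_n)$, $H(t)=\Pp(d(x_0,X)>t)$ and $\|X\|_{q,w}^q=\sup_{t>0}t^qH(t)$.

For $E=\mathbb R^d$, the reference inequalities are those of \cite{FG}, refined by \cite{DM} and \cite{LPW}. \cite{DFM} replaced $d$ by a covering dimension. They assume that $\mu$ is carried by a set $S$ such that
\begin{equation}\label{cov}
N(S\cap B(x_0,R),\delta)\leq\beta(2R/\delta)^\alpha\qquad\text{for all }0<\delta\leq2R,
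\end{equation}
where $N(\cdot,\delta)$ is the least number of closed balls of radius $\delta$, centred in the set, that cover it. Put $I_{\alpha,p}=\int_0^\infty H(t)^{(\alpha-p)/\alpha}t^{p-1}dt$. For $\alpha>2p$ and $q>r>2$, for instance, their Theorem 1 gives
\begin{equation}\label{old}
\Pp(Z_n>x)\leq e^2\exp\Big(-cn\Big[\frac{x}{I_{\alpha,p}}\Big]^{\alpha/p}\Big)+C\Big\{\frac{I_{2p,p}^q}{x^qn^{q/2}}+\frac{\|X\|_{rp,w}^{rp}}{x^rn^{r-1}}\Big\}.
\end{equation}

A second group of results needs light tails. Concentration around the mean holds without any condition of dimension for bounded supports \citep{WB}, for sub-exponential tails \citep{Lei}, and under a transport-entropy inequality with a convex rate function \citep{GL,Boi}. \cite{BGV} proved a quantitative Sanov bound involving the metric entropy of the space of measures, and \cite{Jun} recently extended it to spaces with exponential volume growth. All these inequalities are upper bounds for a class of measures. They do not identify the tail of $Z_n$ for a given $\mu$.

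In this article we identify that tail for every $\mu\in\mathcal P_p(E)$. Let $D(\nu|\mu)$ be the relative entropy. For a Borel set $F$ and $h\geq0$, put
\begin{equation}\label{Phi}
\Phi_F(h)=\sup\big\{W_p^p(\nu,\mu):\ \nu(F)=1,\ D(\nu|\mu)\leq h\big\}\qquad(\sup\emptyset=0).
\end{equation}
Theorem \ref{main} shows that the value exceeded by $Z_n$ with probability about $e^{-t}$ is of order
\[
m_n+\Phi_F(t/n),
\]
where $F$ is obtained by removing from $E$ an explicit set of mass at most $e^{-t}/n$. The upper and lower bounds hold for all $n\geq1$ and $t\geq2$, and their constants depend only on $p$. Thus the dimension of the support is needed only to estimate $m_n$. In particular the first two terms of \eqref{old} can be deleted as soon as $x$ exceeds a multiple of $n^{-p/\alpha}$, and the term that remains is optimal (Theorem \ref{dim}).

The upper bound combines the sequential coupling of \cite{Mar} with an entropy inequality of \cite{Csi}. The usual tensorisation argument controls only the average entropy of the successive conditional laws, which is why it requires a convex rate function. We use the symmetry of the event $\{Z_n>x\}$ to control each of these entropies separately, except for the last ones, which can be discarded. The lower bound rests on Kantorovich duality, a change of measure and an inequality of \cite{Fei}.

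One consequence concerns large deviations. If $\|X\|_{rp,w}<\infty$ for some $r>1$, then on any Polish space
\begin{equation}\label{LD}
\limsup_{n\to\infty}n^{r-1}\Pp(Z_n>x)=\frac1{x^r}\limsup_{t\to\infty}t^{rp}H(t)\qquad\text{for all }x>0.
\end{equation}
\cite{DFM} obtained the order $n^{1-r}$ under \eqref{cov}, outside the critical values of $r$, with a constant depending on $\alpha$ and $\beta$. Under a strong moment of order $rp$, this order also follows from \cite{Lac}.

We do not compute $m_n$ for each individual measure. That is the optimal matching problem, whose answer depends on finer geometry than \eqref{cov}; see \cite{AKT}. We determine its worst-case order under \eqref{cov}.

Section \ref{S2} states the results for an arbitrary support, and Section \ref{S3} those under \eqref{cov}. The proofs are in Section \ref{S4}, and the published results that they use are listed in the appendix. A symbol $C_{a,b,\ldots}$ stands for a positive constant depending only on its indices, whose value may vary between occurrences. We exclude the trivial case of a Dirac mass, so that $m_n>0$.

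\section{Arbitrary support}\label{S2}

\subsection{Two-sided inequalities}

For $y\in E$, let
\[
\rho_n(y)=\inf\big\{W_p(\delta_y,\eta):\ \eta\text{ is a probability measure and }\eta\leq n\mu\big\}.
\]
This is the $L^p$ version of the distance to the measure $\mu$ of \cite{CCM}, with mass parameter $1/n$. It is a $1$-Lipschitz function of $y$. For $t\geq2$, define
\[
b_n(t)=\inf\{b\geq0:\mu(\rho_n^p>b)\leq e^{-t}/n\},\qquad F_{n,t}=\{\rho_n^p\leq b_n(t)\},
\]
\[
\Phi_n(t)=\Phi_{F_{n,t}}(t/n),\qquad\Gamma_n(t)=m_n+b_n(t)/n .
\]
The set $F_{n,t}$ is bounded, so $\Phi_n(t)$ is finite.

\begin{theorem}\label{main}
Let $p\geq1$, $\mu\in\mathcal P_p(E)$, $n\geq1$ and $t\geq2$.
\begin{enumerate}
\item We have
\[
\Pp\big(Z_n>C_p(m_n+\Phi_n(t))\big)\leq2e^{-t}\qquad\text{and}\qquad\Pp\Big(Z_n\geq\frac{m_n+\Phi_n(t)}{C_p}\Big)\geq\frac{e^{-t}}{C_p}.
\]
\item For any $\eps\in(0,1)$,
\[
\Pp\big(Z_n>(1+\eps)\Phi_n(t)+C_{p,\eps}\Gamma_n(t)\big)\leq2e^{-t}\qquad\text{and}\qquad
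\Pp\big(Z_n\geq(1-\eps)\Phi_n(t)-C_{p,\eps}\Gamma_n(t)\big)\geq e^{-t}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The upper bound of Item 1 holds with $F_{n,t}$ replaced by any Borel set $F$ such that $\mu(F^c)\leq e^{-t}/n$ (Proposition \ref{upper}), so one need not compute $\rho_n$ to use it. For example, suppose that $W_p^2(\nu,\mu)\leq cD(\nu|\mu)$ for all $\nu$. With $F=E$ we get $W_p(L_n,\mu)\leq C_p(m_n^{1/p}+\sqrt{ct/n})$ with probability at least $1-e^{-t}$. This includes the case $p>2$, where the rate function is not convex in $W_p^p$.
\end{remark}

\begin{remark}
If the support has finite diameter $\Delta$, the proof gives Item 2 with $\Phi_E(t/n)$ and $m_n+\Delta^p/n$ in place of $\Phi_n(t)$ and $\Gamma_n(t)$. Sanov's approximation of the quantiles is therefore asymptotically exact in the whole range where it is much larger than $m_n+\Delta^p/n$. This range includes moderate deviations.
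\end{remark}

\subsection{Fuk--Nagaev inequalities and large deviations under weak moments}

Let $V(y)=d(x_0,y)^p$ and $\sigma^2(M)=\int_{V\leq M}V^2d\mu$.

\begin{theorem}\label{FN}
If $\|X\|_{rp,w}<\infty$ for some $r>1$, then for all $n\geq1$ and $x>0$,
\[
\Pp\big(Z_n>C_p(m_n+x)\big)\leq C_r\Big\{\exp\Big(-\frac{nx^2}{4\sigma^2(nx)}\Big)+\frac{\|X\|_{rp,w}^{rp}}{x^rn^{r-1}}\Big\}.
\]
If $r<2$, the exponential term can be omitted.
\end{theorem}

For $r>2$, one has $\sigma^2(nx)\leq\E\,d(x_0,X)^{2p}<\infty$, and the right-hand side is the classical bound for real sums. When $p=1$, the distance $W_1$ comes from a norm, and inequalities of this kind follow from the Banach space results of \cite{EL}.

\begin{theorem}\label{LDthm}
If $\|X\|_{rp,w}<\infty$ for some $r>1$, then \eqref{LD} holds. It also holds with $\liminf$ in place of $\limsup$ on both sides.
\end{theorem}

\subsection{Bernstein inequalities under exponential moments}

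\begin{theorem}\label{Bern}
Assume that $\mathcal E=\E\exp(\lambda_0d(x_0,X)^\kappa)<\infty$ for some $\lambda_0,\kappa>0$. There are $C_1,C_2>0$, depending only on $p,\kappa,\lambda_0,\mathcal E$, such that for all $n\geq1$ and $x>0$,
\[
\Pp\big(Z_n>C_p(m_n+x)\big)\leq C_1\begin{cases}
\exp(-C_2nx^2)\ind_{x\leq1}+\exp(-C_2nx^{\kappa/p})\ind_{x>1}&\text{if }\kappa\geq p,\\
\exp(-C_2nx^2)+\exp(-C_2(nx)^{\kappa/p})&\text{if }\kappa<p.
\end{cases}
\]
\end{theorem}

\begin{remark}
Compared with Theorem 4 of \cite{DFM}, the assumption \eqref{cov} is removed and the first term is Gaussian in every dimension. Moreover $\kappa=p$ is allowed, and there is no loss in the exponent $\kappa/p$. For $E=\mathbb R^d$, these last two improvements are due to \cite{LPW}.
\end{remark}

\section{Support with finite covering dimension}\label{S3}

\subsection{Optimal inequalities under weak moments}

Let $\gamma=\min(1/2,p/\alpha)$ and $r_*=1/(1-\gamma)$. For $u\geq0$, put
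\[
\omega(u)=(1+u)^{-\gamma}\quad\text{if }\alpha\neq2p,\qquad\omega(u)=\frac{2+\log(1+u)}{\sqrt{1+u}}\quad\text{if }\alpha=2p.
\]
The function $\omega$ is nonincreasing and $u\mapsto u\omega(u)$ is nondecreasing. The following estimate comes from the method of \cite{BLG}.

\begin{proposition}\label{mean}
Under \eqref{cov}, $\displaystyle m_n\leq C_{p,\alpha,\beta}\int_0^\infty H(t)\,\omega(nH(t))\,t^{p-1}dt$.
\end{proposition}

For $r>1$, define
\[
\eps_n=\begin{cases}n^{-(r-1)/r}&\text{if }r<r_*,\\ \omega(n)\log(e+n)&\text{if }r=r_*,\\ \omega(n)&\text{if }r>r_*,\end{cases}
\qquad
\Pi_n(x)=\begin{cases}1&\text{if }x\leq\eps_n,\\ \min\Big(1,\ \dfrac1{x^rn^{r-1}}+e^{-nx^2}\ind_{\{\alpha<2p,\ r>2\}}\Big)&\text{if }x>\eps_n.\end{cases}
\]

\begin{theorem}\label{dim}
Let $p\geq1$, $\alpha>0$ and $r>1$.
\begin{enumerate}
\item If \eqref{cov} holds and $\|X\|_{rp,w}\leq1$, then $\Pp(Z_n>Cx)\leq C\,\Pi_n(x)$ for all $n\geq1$ and $x>0$, with $C=C_{p,\alpha,\beta,r}$.
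\item There are a space $E$ and a measure $\mu$, satisfying \eqref{cov} with $\beta=2$ and $\|X\|_{rp,w}\leq1$, such that $\Pp(Z_n>x/C)\geq\Pi_n(x)/C$ for all $n\geq1$ and $x>0$, with $C=C_{p,\alpha,r}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{FN} and Proposition \ref{mean} imply Theorems 1--3 of \cite{DFM}, up to the values of the constants. Indeed, their bounds are trivial for $x\leq Cm_n$, and for larger $x$ one uses $\sigma^2(nx)\leq C_pI_{2p,p}^2$ when $I_{2p,p}$ is finite. The gain can be large. If $\alpha>2p$, $r>r_*$ and $x=Kn^{-p/\alpha}$ with $K$ large and fixed, their bound does not tend to $0$ as $n\to\infty$. Theorem \ref{dim} gives the optimal order $n^{1-r/r_*}$. It also covers weak moments at the critical exponents $r=2$ and $r=r_*$.
\end{remark}

\subsection{Almost sure results}

\begin{corollary}\label{as}
Assume \eqref{cov} with $\alpha\geq2p$, and $I_{\alpha,p}<\infty$. Then, almost surely,
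\[
\limsup_{n\to\infty}n^{p/\alpha}Z_n\leq C_{p,\alpha,\beta}I_{\alpha,p}\quad\text{if }\alpha>2p,\qquad
\limsup_{n\to\infty}\frac{\sqrt n}{\log n}Z_n\leq C_{p,\beta}I_{2p,p}\quad\text{if }\alpha=2p.
\]
\end{corollary}

\begin{remark}
Remark 2 of \cite{DFM} conjectures that the factor $\log\log n$ in their almost sure rate can be removed when $\alpha>2p$. For bounded supports this already follows from the concentration inequality of \cite{WB}. Corollary \ref{as} covers unbounded supports as well. In $\mathbb R^d$ with $d>2p$, it removes the same factor from Section 4 of \cite{DM}, under a weaker moment condition. By Theorem \ref{dim}, neither rate can be improved.
\end{remark}

\section{Proofs}\label{S4}

\subsection{Preliminary results}

Write $W(\nu)=W_p(\nu,\mu)$, $T(\nu)=W(\nu)^p$ and $\mu_F=\mu(\cdot\,|F)$. Jensen's inequality for $T$ refers to (A1) in the appendix. For $\tau\in(0,1]$, let $\chi(\tau)=(1-(1-\tau)^{1/p})^{-1}$. This function is continuous, with $\chi(1)=1$ and $\chi(\tau)\leq p/\tau$.

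\begin{lemma}\label{scale}
\begin{enumerate}
\item[(a)] For probability measures $\nu,\nu'$ and $\tau\in(0,1]$, $\ W(\nu)\leq\chi(\tau)\big[W(\tau\nu+(1-\tau)\nu')+W(\nu')\big]$.
\item[(b)] For $1\leq k\leq n$, $\ m_k\leq(pn/k)^pm_n$.
\item[(c)] If $n\mu(F^c)\leq1/2$, then $T(\mu_F)\leq2m_n$ and, for $s\geq t>1$,
\[
\Phi_F(s/n)^{1/p}\leq\chi\Big(\frac{t-1}s\Big)\Big[\Phi_F(t/n)^{1/p}+(2m_n)^{1/p}\Big].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\nu\notin\mathcal P_p(E)$, both sides are infinite. Otherwise, joint convexity of $W_p^p$ gives
\[
W_p(\nu,\tau\nu+(1-\tau)\mu)\leq(1-\tau)^{1/p}W(\nu),\qquad W_p(\tau\nu+(1-\tau)\mu,\tau\nu+(1-\tau)\nu')\leq W(\nu'),
\]
and the triangle inequality concludes.

(b) We have $\E(L_n|X_1,\ldots,X_k)=\frac knL_k+(1-\frac kn)\mu$. Apply Jensen's inequality and (a) with $\nu'=\mu$.

(c) The event $\{X_1,\ldots,X_n\in F\}$ has probability $\mu(F)^n\geq1/2$, and the conditional mean of $L_n$ on it is $\mu_F$. Hence $T(\mu_F)\leq2m_n$ and $D(\mu_F|\mu)\leq1/n$. Let $\nu(F)=1$, $D(\nu|\mu)\leq s/n$ and $\tau=(t-1)/s$. The measure $\tau\nu+(1-\tau)\mu_F$ is carried by $F$, and by convexity its entropy is at most $t/n$. Apply (a) with $\nu'=\mu_F$.
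\end{proof}

The next lemma measures the effect of a few sample points. Let $R_n^p=\int_0^\infty\min(1,n\mu(V>v))\,dv$. By dominated convergence, $R_n^p=o(n)$.

\begin{lemma}\label{dtm}
\begin{enumerate}
\item[(a)] We have $\rho_n(y)\geq d(x_0,y)-R_n$. Almost surely, $Z_n\geq\frac1n\sum_{i=1}^n\rho_n(X_i)^p$ and $Z_n\geq2^{-p}\int\rho_n^p\,d\mu$.
\item[(b)] For any real $J\in[1,n]$, any $y\in E$ and any probability measure $\nu$,
\[
W\Big(\frac Jn\delta_y+\Big(1-\frac Jn\Big)\nu\Big)\leq W(\nu)+C_pJ\Big(m_n+\frac{\rho_n(y)^p}n\Big)^{1/p}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Any probability measure $\eta\leq n\mu$ satisfies $\int Vd\eta\leq R_n^p$, which gives the first claim. A coupling of $L_n$ and $\mu$ has the form $\frac1n\sum_i\delta_{X_i}\otimes\eta_i$ with $\eta_i\leq n\mu$, which gives the second. Since $\rho_n$ is $1$-Lipschitz, $\|\rho_n\|_{L^p(\mu)}\leq\|\rho_n\|_{L^p(L_n)}+W(L_n)\leq2Z_n^{1/p}$.

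(b) Let $\eta\leq n\mu$ be a probability measure, and put $\eta'=\frac1n\eta+(1-\frac1n)\mu$. Let $f=n^{-1}d\eta/d\mu\in[0,1]$ and $G=1-\prod_{i=1}^n(1-f(X_i))\in[0,1]$. Then $\E G=1-(1-1/n)^n\geq1/2$, and $\E(G|X_1)=1-a+af(X_1)$ with $a=(1-1/n)^{n-1}$. Therefore
\[
\frac{\E(GL_n)}{\E G}=\tau\eta'+(1-\tau)\mu,\qquad\tau=\frac a{\E G}\in[1/e,1].
\]
By Jensen's inequality, $T$ is at most $2m_n$ at this measure. Lemma \ref{scale}(a) then gives $W(\eta')\leq pe(2m_n)^{1/p}$. Moreover $W_p(\frac1n\delta_y+(1-\frac1n)\mu,\eta')\leq n^{-1/p}W_p(\delta_y,\eta)$. Taking the infimum over $\eta$ proves (b) for $J=1$ and $\nu=\mu$. Lemma \ref{scale}(a) with $\tau=1/J$ extends it to every $J$. Finally, replacing $\mu$ by $\nu$ in the mixture moves it by at most $W(\nu)$.
\end{proof}

\subsection{The upper bound}

A set $A\subset E^n$ is symmetric if it is invariant under permutations of the coordinates. We identify it with the event $\{(X_1,\ldots,X_n)\in A\}$. The following lemma is the key step.

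\begin{lemma}\label{key}
Let $A\subset F^n$ be a symmetric Borel set with $\Pp(A)\geq e^{-t}$. For any $1\leq k\leq n$,
\[
\E(Z_n|A)^{1/p}\leq m_k^{1/p}+\Big(\int_0^\infty\Phi_F\Big(\frac{t+u}{n-k+1}\Big)e^{-u}du\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}
Let $Q=\mu^{\otimes n}(\cdot\,|A)$. For $0\leq j<k$, let $a_j=a_j(x_1,\ldots,x_j)$ be the $\mu^{\otimes(n-j)}$-measure of the section of $A$ at $(x_1,\ldots,x_j)$. Let $\nu_j$ be the law under $Q$ of $x_{j+1}$ given $x_1,\ldots,x_j$. Given these coordinates, the others have law $\mu^{\otimes(n-j)}$ conditioned on the section. The section is symmetric, so all the $n-j$ marginals of this law equal $\nu_j$. By (A3), $Q$-almost surely,
\[
\nu_j(F)=1\qquad\text{and}\qquad D(\nu_j|\mu)\leq\frac{\log(1/a_j)}{n-j}\leq\frac{\log(1/a_j)}{n-k+1}.
\]
Under $Q$, the vector $(x_1,\ldots,x_j)$ has density $a_j/\Pp(A)$ with respect to $\mu^{\otimes j}$. Hence $Q(\log(1/a_j)>t+u)\leq e^{-u}$ for all $u\geq0$. Since $\Phi_F$ is nondecreasing,
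\begin{equation}\label{onestep}
\E_QT(\nu_j)\leq\int_0^\infty\Phi_F\Big(\frac{t+u}{n-k+1}\Big)e^{-u}du.
\end{equation}

We now construct pairs $(X_j',Y_j)$, $1\leq j\leq k$, one after the other. Given the first $j$ pairs, $(X'_{j+1},Y_{j+1})$ is drawn from an optimal coupling of $\nu_j(X_1',\ldots,X_j')$ and $\mu$, chosen measurably by (A2). The $Y_j$ are independent with law $\mu$, and $(X_1',\ldots,X_k')$ has the law of the first $k$ coordinates under $Q$. Also
\[
W\Big(\frac1k\sum_{j=1}^k\delta_{X_j'}\Big)\leq W\Big(\frac1k\sum_{j=1}^k\delta_{Y_j}\Big)+\Big(\frac1k\sum_{j=1}^kd(X_j',Y_j)^p\Big)^{1/p}.
\]
Minkowski's inequality and \eqref{onestep} give the announced bound for $\E(Z_k|A)^{1/p}$. Finally, $L_n$ is the average of the empirical measures of all subsamples of size $k$. Convexity of $T$ and symmetry of $A$ thus give $\E(Z_n|A)\leq\E(Z_k|A)$.
\end{proof}

\begin{proposition}\label{upper}
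Let $n\mu(F^c)\leq1/2$, $t\geq2$ and $z=C_p(m_n+\Phi_F(t/n))$. Then $\E(Z_n|A)\leq z$ for any symmetric Borel set $A\subset F^n$ with $\Pp(A)\geq e^{-t}$, and
\begin{equation}\label{up}
\Pp(Z_n>z,\ X_1,\ldots,X_n\in F)\leq e^{-t}.
\end{equation}
For $\eps\in(0,1)$ and $t\geq C_{p,\eps}$, one may take instead $z=(1+\eps)\Phi_F(t/n)+C_{p,\eps}m_n$.
\end{proposition}

\begin{proof}
Let $\theta\in(0,1/2]$ and $k=\lceil\theta n\rceil$, so that $n-k+1\geq(1-\theta)n$. Lemma \ref{key} and Lemma \ref{scale}(b),(c) give
\[
\E(Z_n|A)^{1/p}\leq\frac p\theta m_n^{1/p}+\Lambda\Big[\Phi_F(t/n)^{1/p}+(2m_n)^{1/p}\Big],\qquad\Lambda^p=\int_0^\infty\chi\Big(\frac{(1-\theta)(t-1)}{t+u}\Big)^pe^{-u}du.
\]
The integrand is at most $(2p(2+u))^pe^{-u}$. Hence $\Lambda\leq C_p$, and $\Lambda\to1$ as $\theta\to0$ and $t\to\infty$. This proves both bounds on $\E(Z_n|A)$. If \eqref{up} failed, the event appearing in it would be an admissible $A$ with $\E(Z_n|A)>z$.
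\end{proof}

\subsection{The lower bound}

Let $\phi(u)=u\log u-u+1\geq0$, so that $D(g\mu|\mu)=\int\phi(g)\,d\mu$ for a probability density $g$.

\begin{lemma}\label{tilt}
For $\theta\in(0,1/2]$, there is $C=C_{p,\theta}$ with the following property. Let $x\geq m_n$, $t>0$, and let $\nu$ satisfy $\nu(\rho_n^p\leq nx)=1$, $D(\nu|\mu)\leq t/n$ and $T(\nu)\geq Cx$. Then
\[
\Pp\big(Z_n>(1-\theta)T(\nu)\big)\geq C^{-1}e^{-(1+\theta)t}.
\]
Consequently, if $x\geq m_n$ and $F\subset\{\rho_n^p\leq nx\}$, then
\begin{equation}\label{small}
\Phi_F(t/n)\leq C_pe^{3t/2}x.
\end{equation}
\end{lemma}

\begin{proof}
There is an absolute constant $c_0\geq1$ such that $u\log^2u\leq c_0\ell\phi(u)$ whenever $\ell\geq2$ and $0\leq u\leq e^\ell$. Put $a=\theta^2/(208c_0)$ and $J=12/(a\theta)$. By Lemma \ref{dtm}(a), $\nu$ has bounded support, so $T(\nu)<\infty$. If $n<J$, Lemma \ref{dtm}(b) gives $T(\delta_y)\leq C_pJ^px$ for $\nu$-almost every $y$, and hence $T(\nu)\leq C_pJ^px$. For $C$ large enough, we therefore have $n\geq J$.

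\smallskip\noindent$\bullet$ \emph{A test function.} By (A1), choose $\xi\in\Xi$ with $\int\xi\,d\nu\geq(1-\theta/3)T(\nu)$. If $\rho_n(y)^p\leq nx$ and $C$ is large enough, Lemma \ref{dtm}(b) gives
\[
\frac Jn\xi(y)\leq T\Big(\frac Jn\delta_y+\Big(1-\frac Jn\Big)\nu\Big)\leq2T(\nu).
\]
Thus $\xi\leq b:=2nT(\nu)/J$, $\nu$-almost everywhere.

\smallskip\noindent$\bullet$ \emph{Truncation of the density.} Let $g=d\nu/d\mu$, $\ell=2+at$ and $U=\{g>e^\ell\}$. On $U$ we have $\phi(g)\geq(\ell-1)g$. Hence $\nu(U)\leq1/(an)\leq\theta/12$, and $\int_U\xi\,d\nu\leq b/(an)=\theta T(\nu)/6$. The measure $\nu'=\nu(\cdot\,|U^c)$ therefore satisfies $\int\xi\,d\nu'\geq(1-\theta/2)T(\nu)$.

Under $\nu'^{\otimes n}$, the variables $1-\xi(x_i)/b$ are nonnegative, with mean at most $1$. By Feige's inequality (A4), with probability at least $1/13$,
\begin{equation}\label{ev1}
T\Big(\frac1n\sum_{i=1}^n\delta_{x_i}\Big)\geq\frac1n\sum_{i=1}^n\xi(x_i)>\int\xi\,d\nu'-\frac bn\geq(1-\theta)T(\nu).
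\end{equation}

\smallskip\noindent$\bullet$ \emph{Change of measure.} Under $\nu'^{\otimes n}$, the sum $\sum_i\log g(x_i)$ has mean at most $t/\nu(U^c)\leq(1+\theta/4)t$, and variance at most $2c_0\ell t$. By Chebyshev's inequality, with probability at least $25/26$,
\begin{equation}\label{ev2}
\sum_{i=1}^n\log g(x_i)\leq(1+\theta/4)t+\sqrt{52c_0(2+at)t}\leq(1+\theta)t+104c_0/\theta.
\end{equation}
Let $G\subset\{0<g\leq e^\ell\}^n$ be the set where \eqref{ev1} and \eqref{ev2} both hold. Then $\nu'^{\otimes n}(G)\geq1/26$, and
\[
\mu^{\otimes n}(G)=\nu(U^c)^n\int_G\prod_{i=1}^ng(x_i)^{-1}\,d\nu'^{\otimes n}\geq\frac1{26}\exp\Big(-\frac2a-\frac{104c_0}\theta-(1+\theta)t\Big).
\]
This proves the first claim. For \eqref{small}, take $\theta=1/2$ and compare with Markov's bound $\Pp(Z_n>T(\nu)/2)\leq2x/T(\nu)$.
\end{proof}

\begin{proposition}\label{lower}
Let $x\geq m_n$, $F\subset\{\rho_n^p\leq nx\}$ and $n\mu(F^c)\leq1/2$. For any $t\geq2$ and $\eps\in(0,1)$,
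\[
\Pp\big(Z_n\geq(1-\eps)\Phi_F(t/n)-C_{p,\eps}x\big)\geq e^{-t}.
\]
\end{proposition}

\begin{proof}
By \eqref{small}, we may assume that $t$ exceeds any given constant depending on $p,\eps$, since otherwise the threshold can be made negative. Put $t'=(1-\theta)t$. If $\theta=\theta(p,\eps)\leq\eps/4$ is small enough and $t$ is large enough, Lemma \ref{scale}(c) gives
\[
\Phi_F(t'/n)\geq(1-\eps/2)\Phi_F(t/n)-C_{p,\eps}x.
\]
Let $C$ be the constant of Lemma \ref{tilt}. If $\Phi_F(t'/n)\leq2Cx$, the threshold can again be made negative. Otherwise choose $\nu$ admissible for $\Phi_F(t'/n)$ with $T(\nu)\geq(1-\theta)\Phi_F(t'/n)\geq Cx$. For $t$ large enough, Lemma \ref{tilt} gives
\[
\Pp\big(Z_n>(1-\theta)^2\Phi_F(t'/n)\big)\geq C^{-1}e^{-(1-\theta^2)t}\geq e^{-t}.
\]
It remains to note that $(1-\theta)^2(1-\eps/2)\geq1-\eps$.
\end{proof}

We also need to know that $Z_n$ reaches the order of its mean, however heavy the tails are.

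\begin{lemma}\label{median}
$\Pp(Z_n\geq m_n/C_p)\geq1/C_p$.
\end{lemma}

\begin{proof}
Let $a=\int\rho_n^p\,d\mu$, and let $\theta\in(0,1/2]$ be a constant depending on $p$, fixed below. If $a\geq\theta m_n$, Lemma \ref{dtm}(a) gives the result. Assume $a<\theta m_n$ and put $F=\{\rho_n^p\leq nm_n\}$. Then $n\mu(F^c)\leq1/2$.

Apply Lemma \ref{dtm}(b) with $J=1$ and $\nu$ the empirical measure of $X_2,\ldots,X_n$ (take $\nu=\mu$ if $n=1$). With Lemma \ref{scale}(b), this gives $\E(Z_n|X_1)\leq C_p(m_n+\rho_n(X_1)^p/n)$. Therefore, for $\theta$ small enough,
\[
\E\big(Z_n\ind_{\{\exists i\leq n:\,X_i\notin F\}}\big)\leq C_p\int_{F^c}(nm_n+\rho_n^p)\,d\mu\leq2C_pa\leq m_n/4.
\]
The event $A=\{Z_n>m_n/4,\ X_1,\ldots,X_n\in F\}$ thus satisfies $\E(Z_n\ind_A)\geq m_n/2$. Write $\Pp(A)=e^{-s}$. Proposition \ref{upper}, Lemma \ref{scale}(c) and \eqref{small} give successively
\[
e^sm_n/2\leq C_p\big(m_n+\Phi_F((s+2)/n)\big)\leq C_p(s+2)^p\big(m_n+\Phi_F(2/n)\big)\leq C_p(s+2)^pm_n.
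\]
Hence $s\leq C_p$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take $F=F_{n,t}$ and $x=\Gamma_n(t)$. Then $n\mu(F^c)\leq e^{-t}\leq1/2$ and $F\subset\{\rho_n^p\leq nx\}$.

\smallskip\noindent$\bullet$ The upper bound of Item 1 follows from \eqref{up} and a union bound. So does that of Item 2 when $t\geq C_{p,\eps}$. For smaller $t$, it follows from Item 1 and \eqref{small}.

\smallskip\noindent$\bullet$ The lower bound of Item 2 is Proposition \ref{lower}. With $\eps=1/2$, it gives the lower bound of Item 1 when $\Phi_n(t)\geq C_p\Gamma_n(t)$, for $C_p$ large enough. In the opposite case, it suffices to show that $\Pp(Z_n\geq\Gamma_n(t)/C_p)\geq e^{-t}/C_p$. If $m_n\geq b_n(t)/n$, this is Lemma \ref{median}. Otherwise, note that $\mu(\rho_n^p\geq b_n(t))\geq e^{-t}/n$. Lemma \ref{dtm}(a) then gives
\[
\Pp(Z_n\geq b_n(t)/n)\geq1-(1-e^{-t}/n)^n\geq e^{-t}/2.\qquad\qed
\]

\subsection{Proofs of Theorems \ref{FN}, \ref{LDthm} and \ref{Bern}}

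For $M\in(0,\infty]$ and $\lambda>0$, let $\psi_M(\lambda)=\int_{V\leq M}(e^{\lambda V}-1-\lambda V)\,d\mu$. We estimate $\Phi_F$ by a weighted Pinsker argument in the spirit of \cite{BV}.

\begin{lemma}\label{master}
Let $x>0$. If $n\mu(V>M)\leq1/2$, then
\begin{equation}\label{M1}
\Pp\Big(Z_n>C_p(m_n+x),\ \max_{i\leq n}V(X_i)\leq M\Big)\leq e^2e^{-n(\lambda x-\psi_M(\lambda))}.
\end{equation}
Hence, for every $M$,
\begin{equation}\label{M2}
\Pp\big(Z_n>C_p(m_n+x)\big)\leq2n\mu(V>M)+e^2e^{-n(\lambda x-\psi_M(\lambda))}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $t=n(\lambda x-\psi_M(\lambda))\geq2$. Let $F=\{V\leq M\}$, let $\nu$ be admissible for $\Phi_F(t/n)$, and put $g=d\nu/d\mu_F$. Then $\int\phi(g)\,d\mu_F\leq t/n$. Young's inequality gives $v|u-1|\leq\phi(u)+e^v-1-v$ for $u,v\geq0$. Since $\mu(F)\geq1/2$,
\[
\lambda\int V|g-1|\,d\mu_F\leq t/n+2\psi_M(\lambda)\leq2\lambda x.
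\]
By (A2), $W_p^p(\nu,\mu_F)\leq2^px$. Lemma \ref{scale}(c) then gives $\Phi_F(t/n)\leq C_p(m_n+x)$, and \eqref{up} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FN}]
Let $w=\|X\|_{rp,w}^{rp}$, so that $\mu(V>v)\leq wv^{-r}$. We may assume that $\zeta=wx^{-r}n^{1-r}<1$. Choose
\[
t=\min\Big(\log\frac1\zeta,\ \frac{nx^2}{4\sigma^2(nx)}\Big),\qquad\lambda=\frac{2t}{nx},\qquad M=\frac{nx}4.
\]
Since $e^v-1-v\leq v^2$ on $[0,1]$,
\[
n\psi_M(\lambda)\leq n\lambda^2\sigma^2(nx)+ne^{\lambda M}\mu(V>1/\lambda)\leq t+e^{t/2}(2t)^r\zeta\leq t+C_r.
\]
So \eqref{M2} gives the bound $2\cdot4^r\zeta+C_re^{-t}$, as required. If $r<2$, then $\sigma^2(nx)\leq2w(nx)^{2-r}/(2-r)$, and the inequality $e^{-u}\leq1/u$ bounds the exponential term by $C_r\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LDthm}]
Let $\eps\in(0,x/2)$. We show that
\begin{equation}\label{sandwich}
(1-o(1))\,n\mu(V>n(x+\eps))\leq\Pp(Z_n>x)\leq n\mu(V>n(x-2\eps))+o(n^{1-r}).
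\end{equation}
The theorem follows by letting $n\to\infty$ and then $\eps\to0$. By Lemma \ref{dtm}(a),
\begin{equation}\label{jump}
\Pp(Z_n>x)\geq\Pp\Big(\max_{i\leq n}d(x_0,X_i)>(nx)^{1/p}+R_n\Big),
\end{equation}
and the lower bound follows from $R_n^p=o(n)$.

For the upper bound, fix $s\in(1,\min(r,2))$. Put $x'=x/(2C_p)$, with $C_p$ as in \eqref{M1}, and
\[
a=\frac{(s-1)x'}{2r},\qquad M=an,\qquad\lambda=\frac{r\log n}{nx'}.
\]
Since $e^v-1-v\leq v^se^v$, we have $n\psi_M(\lambda)\leq n^{1+(s-1)/2}\lambda^s\int V^sd\mu\to0$. As $m_n\to0$, \eqref{M1} gives $\Pp(Z_n>x,\max_iV(X_i)\leq an)=O(n^{-r})$.

By convexity, $Z_n\leq T(\delta_{X_n})/n+Z_{n-1}$. Using symmetry and independence,
\[
\Pp\Big(Z_n>x,\ \max_{i\leq n}V(X_i)>an\Big)\leq n\mu(V>an)\,\Pp(Z_{n-1}>\eps)+n\Pp\big(T(\delta_X)>n(x-\eps)\big).
\]
The first term is $o(n^{1-r})$. Since $W(\delta_y)\leq d(x_0,y)+W(\delta_{x_0})$, the second is at most $n\mu(V>n(x-2\eps))$ for large $n$. This proves \eqref{sandwich}.
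\end{proof}

\begin{proof}[Proof of Theorem \ref{Bern}]
Let $\theta=\kappa/p$. Here $c,K,x_1$ depend only on $p,\kappa,\lambda_0,\mathcal E$.

\smallskip\noindent$\bullet$ Assume $\theta\geq1$. Then $\psi_\infty(\lambda)\leq K\lambda^2$ for $\lambda\leq\lambda_0/2$. For $x\leq1$, apply \eqref{M2} with $M=\infty$ and $\lambda=cx$. Next, $Z_n\leq2^{p-1}(\int VdL_n+\int Vd\mu)$. So for $x\geq x_1$, with $x_1$ large enough, Jensen's and Markov's inequalities give
\[
\Pp(Z_n>2^px)\leq\Pp\Big(\int V^\theta dL_n>x^\theta\Big)\leq\mathcal E^ne^{-\lambda_0nx^\theta}\leq e^{-\lambda_0nx^\theta/2}.
\]
For $1<x<x_1$, use the bound at $x=1$.

\smallskip\noindent$\bullet$ Assume $\theta<1$. We may suppose $nx^2\geq1$. Let $K\geq\int V^2e^{\lambda_0V^\theta/2}d\mu$, $M=nx$ and $\lambda=\min(x/(2K),\lambda_0M^{\theta-1}/2)$. On $\{V\leq M\}$ we have $\lambda V\leq\lambda_0V^\theta/2$, so $\psi_M(\lambda)\leq K\lambda^2\leq\lambda x/2$. The second term of \eqref{M2} is thus at most $e^2e^{-n\lambda x/2}$. The first is at most $2(nx)^2\mathcal Ee^{-\lambda_0(nx)^\theta}$, because $n\leq(nx)^2$. Both have the required form.
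\end{proof}

\subsection{Proofs of the results of Section \ref{S3}}

In this subsection, $c$ and $C$ depend only on $p,\alpha,\beta,r$.

\begin{proof}[Proof of Proposition \ref{mean}]
For $i\in\mathbb Z$, let $K_i=\{2^{i-1}<d(x_0,\cdot)\leq2^i\}$, $\mu_i=\mu(K_i)$ and $N_i=nL_n(K_i)$. Transport the mass $\min(N_i/n,\mu_i)$ inside $K_i$, between the normalised restrictions of $L_n$ and $\mu$. Transport what remains through $x_0$. Given $N_i$, the sample points in $K_i$ are independent with law $\mu_{K_i}$. Hence (A5) gives
\[
m_n\leq C\sum_{i\in\mathbb Z}2^{ip}\,\E\Big(\min(N_i/n,\mu_i)\,\omega(N_i)+|N_i/n-\mu_i|\Big).
\]
The two monotonicity properties of $\omega$ give $\min(N_i/n,\mu_i)\omega(N_i)\leq\mu_i\omega(n\mu_i)$. Also $\E|N_i/n-\mu_i|\leq\min(2\mu_i,\sqrt{\mu_i/n})\leq C\mu_i\omega(n\mu_i)$. Finally $\mu_i\leq H(t)$ for $t\in[2^{i-2},2^{i-1}]$, so the sum is bounded by a multiple of the integral.
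\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
The change of variable $z=nv^{-r}$ shows that
\begin{equation}\label{epsn}
\omega(n)+\int_1^\infty v^{-r}\omega(nv^{-r})\,dv=\omega(n)+\frac{n^{1/r-1}}r\int_0^nz^{-1/r}\omega(z)\,dz\in[c\eps_n,C\eps_n].
\end{equation}

\smallskip\noindent$\bullet$ \emph{Item 1.} Proposition \ref{mean} and \eqref{epsn} give $m_n\leq C\eps_n$. Let $x>\eps_n$ and $u=nx^2$, so that $x^{-r}n^{1-r}=n^{1-r/2}u^{-r/2}$. We apply Theorem \ref{FN}. If $r<2$, there is nothing more to prove.

If $r>2$, then $\sigma^2(\infty)\leq r/(r-2)$. After multiplying $x$ by a constant, the exponential term is at most $e^{-u}$. If moreover $\alpha\geq2p$, then $u\geq c\log^2(e+n)$, and so $e^{-u}\leq Cn^{1-r/2}u^{-r/2}$.

If $r=2$, then $u\geq c\log^2(e+n)$ for every $\alpha$. Hence $\sigma^2(nx)\leq1+\log_+(nu)\leq C\sqrt u$, and the exponential term is at most $e^{-c\sqrt u}\leq C/u$.

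\smallskip\noindent$\bullet$ \emph{Item 2.} Let $E$ be the set of sequences $z\in\{0,1\}^{\mathbb Z}$ with $z_j=0$ for all large $j$, and let $x_0=0$. For $z\neq z'$, put $d(z,z')=2^{j/\alpha}$, where $j$ is the largest index at which they differ. This is a complete separable ultrametric space. Each ball of radius $2^{j/\alpha}$ splits into two balls of radius $2^{(j-1)/\alpha}$, so \eqref{cov} holds with $S=E$ and $\beta=2$.

Let $q=2^{-rp/\alpha}$. For $i\geq0$, give mass $\mu_i=(1-q)q^i$ to the set $K_i=\{d(0,\cdot)=2^{i/\alpha}\}$, which is a ball of radius $2^{(i-1)/\alpha}$. On $K_i$, let the coordinates of index less than $i$ be independent fair bits. The resulting measure satisfies $qv^{-r}\leq\mu(V>v)\leq v^{-r}$ for $v\geq1$. In particular $\|X\|_{rp,w}\leq1$.

Let $\mathcal Q_j$ be the partition of $E$ into balls of radius $2^{j/\alpha}$. We have $d^p=(2^{p/\alpha}-1)\sum_j2^{jp/\alpha}\ind_{\{d>2^{j/\alpha}\}}$. Any coupling of $L_n$ and $\mu$ gives the set $\{d>2^{j/\alpha}\}$ mass at least $\frac12\sum_{Q\in\mathcal Q_j}|L_n(Q)-\mu(Q)|$. The ball $K_i$ contains $2^l$ elements of $\mathcal Q_{i-1-l}$, each of mass $2^{-l}\mu_i\leq1-q$. By (A6),
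\[
m_n\geq c\sum_{i\geq0}2^{ip/\alpha}\mu_i\sum_{l\geq0}2^{-lp/\alpha}\min\Big(1,\sqrt{\frac{2^l}{n\mu_i}}\Big)\geq c\sum_{i\geq0}2^{ip/\alpha}q^i\omega(nq^i)\geq c\eps_n.
\]
For the second inequality, put $l_i=\log_2(1+n\mu_i)$. Keep the term $l=0$ if $\alpha<2p$, the term $l=\lceil l_i\rceil$ if $\alpha>2p$, and all terms $l\leq l_i$ if $\alpha=2p$. The third inequality follows from \eqref{epsn}. Lemma \ref{median} now settles the case $x\leq\eps_n$.

Next, $R_n^p\leq\frac r{r-1}n^{1/r}$. For $nx\geq\frac r{r-1}n^{1/r}$, \eqref{jump} gives
\[
\Pp(Z_n>x)\geq\tfrac12\min\big(1,n\mu(V>2^pnx)\big)\geq c\min(1,x^{-r}n^{1-r}).
\]
By monotonicity, the bound by the last expression extends to all $x>0$.

Finally $Z_n\geq|L_n(K_0)-\mu_0|$, so (A6) gives $\Pp(Z_n>x/C)\geq ce^{-nx^2}$ for $x\leq1$. For $x>1$, we have $e^{-nx^2}\leq Cx^{-r}n^{1-r}$, and the previous bound suffices.
\end{proof}

\begin{proof}[Proof of Corollary \ref{as}]
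Put $r=r_*=\alpha/(\alpha-p)$. Proposition \ref{mean} gives $m_n\leq CI_{\alpha,p}\omega(n)$. Since $v\mu(V>v)^{1/r}\leq pI_{\alpha,p}$, we also have $\int V^rd\mu<\infty$.

Apply \eqref{M2} with $M=nx$ and $e^{\lambda M}=nx^2/\sigma^2(nx)$, when this ratio exceeds $1$. Then $n\psi_M(\lambda)\leq ne^{\lambda M}\sigma^2(M)/M^2=1$. In all cases we obtain
\[
\Pp\big(Z_n>C_p(m_n+x)\big)\leq e^3n\int\min\Big(1,\frac V{nx}\Big)^2d\mu.
\]
By Jensen's inequality, $(Z_n)$ is a reverse submartingale (see also \citealp{MR}). Doob's inequality and integration of the preceding bound give
\[
\Pp\Big(\sup_{k\geq n}Z_k>C_p(m_n+x)+x\Big)\leq\frac{\E\big(Z_n-C_p(m_n+x)\big)_+}x\leq Cn\int\min\Big(\frac V{nx},\frac{V^2}{(nx)^2}\Big)d\mu.
\]
Take $n=2^j$ and $x=\eps\omega(n)$, with $\eps>0$. If $\alpha>2p$, then $r\in(1,2)$ and $nx\geq c\eps n^{1/r}$. The right-hand side is then summable in $j$, because $\sum_j2^j\min(v2^{-j/r},v^22^{-2j/r})\leq Cv^r$. If $\alpha=2p$, it is at most $C\eps^{-2}(1+j)^{-2}\int V^2d\mu$, which is summable too. The Borel--Cantelli lemma gives $\limsup_nZ_n/\omega(n)\leq C(I_{\alpha,p}+\eps)$ almost surely. Let $\eps\to0$.
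\end{proof}

\appendix
\section{Results used in the proofs}

\begin{itemize}
\item[(A1)] \emph{Duality} \cite[Theorem 5.10]{Vil}. Let $\Xi$ be the set of functions $f+\int g\,d\mu$, where $f,g$ are bounded and continuous and $f(x)+g(y)\leq d(x,y)^p$. Then $T(\nu)=\sup_{\xi\in\Xi}\int\xi\,d\nu$ for every probability measure $\nu$. In particular $T(\E\Lambda)\leq\E\,T(\Lambda)$ for every random probability measure $\Lambda$.

\item[(A2)] \emph{Properties of $W_p$} \cite[Theorem 4.8, Corollary 5.22, Theorem 6.15]{Vil}. The function $W_p^p$ is jointly convex. Optimal couplings can be chosen as measurable functions of their marginals. One has $W_p^p(\nu,\nu')\leq2^{p-1}\int V\,d|\nu-\nu'|$. Moreover $m_n\to0$, by the law of large numbers and uniform integrability.

\item[(A3)] \emph{Superadditivity of entropy} \citep{Csi}. If $\mu^{\otimes N}(A)>0$ and $\nu_1,\ldots,\nu_N$ are the marginals of $\mu^{\otimes N}(\cdot\,|A)$, then $\sum_iD(\nu_i|\mu)\leq-\log\mu^{\otimes N}(A)$.

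\item[(A4)] \emph{Feige's inequality} \cite[Theorem 1]{Fei}. If $U_1,\ldots,U_n$ are independent and nonnegative with $\E U_i\leq1$, then $\Pp(\sum_iU_i<\sum_i\E U_i+1)\geq1/13$.

\item[(A5)] \emph{Bounded supports.} Let $\mu$ be carried by a set $S'$ of diameter at most $\Delta$, with $N(S',\delta)\leq\beta(\Delta/\delta)^\alpha$ for $\delta\leq\Delta$. Then $m_N\leq C_{p,\alpha,\beta}\Delta^p\omega(N)$. Indeed, Proposition 1 of \cite{WB}, applied to the partitions of Lemma 2.1 of \cite{BLG}, gives $m_N\leq C_{p,\alpha,\beta}\Delta^p(4^{-kp}+N^{-1/2}\sum_{j=1}^k4^{j(\alpha/2-p)})$ for all $k\geq1$, and one takes $4^{k\alpha}$ of order $N$. See also Proposition 2 of \cite{DFM}.

\item[(A6)] \emph{Binomial lower bounds.} Let $Y$ be binomial with parameters $(n,a)$, $0<a<1$, and let $s^2=na(1-a)$. H\"older's inequality and $\E(Y-na)^4\leq3s^4+s^2$ give $\E|Y-na|\geq\frac12\min(s,s^2)$. By Stirling's formula, $\Pp(|Y/n-a|>z)\geq C_a^{-1}e^{-C_anz^2}$ for $0\leq z\leq1/C_a$.
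\end{itemize}

\end{document}
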